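\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter{\braket}{\langle}{\rangle}
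\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\numberwithin{equation}{section}

\title{The relative index theorem for all hypoelliptic operators\\ and a characterization of when it holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the relative index theorem, with coefficients in a \(C^*\)-algebra, for every differential operator that is hypoelliptic on the neck along which one cuts and reglues. No condition on commutators is needed, and cutoff functions need not preserve the domain. This result and a recent theorem of Fries both follow from an exact formula for the defect in the relative index identity. For arbitrary differential operators on Hilbert spaces we give a necessary and sufficient condition on a compact neck for the relative index theorem to hold. For first-order operators the condition is that Green's form is compact on the solutions in the neck. Some condition is unavoidable, since every integer is the defect of four first-order Fredholm operators on the two-torus.

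\medskip\noindent
\textbf{MSC Classification:} 19K56, 35H10, 47A53, 58J20.
\end{abstract}

\tableofcontents

\section{Introduction}

If two manifolds carrying Fredholm Dirac operators are cut along a common compact hypersurface and the pieces are reglued crosswise, the sum of the two indices is unchanged. This is the relative index theorem of Gromov-Lawson \cite{GL}, which Bunke \cite{Bunke} extended to coefficients in a \(C^*\)-algebra. Versions for first-order elliptic boundary value problems are found in \cite{BB, Bandara}, and abstract versions in \cite{NS, Naz}. The most general statement for differential operators known to us is due to Fries \cite[Theorem 1.1]{Fries}. It allows operators of any order, provided that their commutators with test functions on the gluing region are relatively compact. In all of these works, cutoff functions act on the space on which the operator is defined.

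In this paper we determine what the relative index theorem requires of the operator. Hypoellipticity on the gluing region is enough, although it does not imply the commutator condition in \cite{Fries}. With no hypothesis at all the theorem is false, even on closed manifolds. We compute the defect, and we characterize the gluing regions for which it always vanishes.

Our setting is a slight enlargement of the one in \cite{Fries}. Let \(U\) be a manifold without boundary that is an open subset of each of four manifolds \(V_1,V_2,W_1,W_2\), which may have boundary. We suppose that
\[
M_{ij}\coloneqq V_i\cup_U W_j
\]
is a (Hausdorff) manifold for \(i,j=1,2\). Let \(B\) be a unital \(C^*\)-algebra. On each \(V_i\) and \(W_j\) we fix a smooth positive density, Hermitian bundles \(E\) and \(F\) of finitely generated projective \(B\)-modules, and a \(B\)-linear differential operator \(D\) from \(E\) to \(F\). All these data are to agree on \(U\). Sections are extended by zero without comment.

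Let \(D_U\) be the closure in \(L^2\) of \(D\) on \(C_c^\infty(U;E)\). To impose boundary conditions, choose a densely defined closed operator \(D_{V_i}\) on \(L^2(V_i;E)\) that extends \(D_U\) and is contained in the closure of \(D\) on \(C_c^\infty(V_i;E)\). Here sections in \(C_c^\infty(V_i;E)\) need not vanish on \(\partial V_i\). Choose \(D_{W_j}\) in the same way, and let
\[
D_{ij}\coloneqq\text{the closure of \(D\) on }\Dom D_{V_i}+\Dom D_{W_j}\subseteq L^2(M_{ij};E).
\]
We call \((D_{ij})\) a \emph{quadruple}. A partition of unity shows that the realizations in \cite{Fries} are of this form. We call an operator \emph{\(B\)-Fredholm} if it is regular and, as a map from its domain with the graph inner product, invertible modulo \(B\)-compact operators. If all four operators are \(B\)-Fredholm, the \emph{defect} of the quadruple is
\[
\delta\coloneqq\ind_B D_{12}+\ind_B D_{21}-\ind_B D_{11}-\ind_B D_{22}\in K_0(B).
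\]
We say that \emph{the relative index theorem holds} for a quadruple if \(D_{11}\) and \(D_{22}\) are both \(B\)-Fredholm exactly when \(D_{12}\) and \(D_{21}\) both are, and \(\delta=0\) in that case.

We say that \(D\) is \emph{hypoelliptic on \(U\)} if, for every open \(\Omega\subseteq U\), each \(u\in L^2(\Omega;E)\) for which \(Du\) is smooth is itself smooth. This is implied by the usual definition, in which \(u\) is any distribution.

\begin{theorem}\label{thm:hypo}
Suppose that \(U\) is precompact in \(M_{11}\) and that \(D\) is hypoelliptic on \(U\). Then the relative index theorem holds.

If moreover \(E=F\) and \(D_{11},D_{22}\) are self-adjoint and \(B\)-Fredholm, then so are \(D_{12},D_{21}\), and \([D_{11}]+[D_{22}]=[D_{12}]+[D_{21}]\) in \(K_1(B)\).
\end{theorem}

The first statement is proven in Section~\ref{sec:hypo} and the second in Section~\ref{sec:odd}. We assume no pseudodifferential calculus, no subelliptic estimate and nothing about the formal adjoint \(D^\dagger\). Regularity of the reglued operators is a conclusion here, whereas it is a hypothesis in \cite{Fries}. The theorem applies to operators whose domain is preserved by no non-constant smooth function, see Example~\ref{ex:nofunction}. For this reason we replace cutoff functions by operators.

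\begin{definition}\label{def:partition}
A \emph{partition} of a quadruple consists of bounded \(B\)-linear operators \(\Pi_{ij}\) on \(\Dom D_{ij}\), adjointable whenever \(D_{ij}\) is regular, such that
\begin{enumerate}
\item \((1-\Pi_{ij})\Dom D_{V_i}\subseteq\Dom D_U\) and \(\Pi_{ij}\Dom D_{W_j}\subseteq\Dom D_U\);
\item \(\Pi_{i1}=\Pi_{i2}\) on \(\Dom D_{V_i}\) and \(\Pi_{1j}=\Pi_{2j}\) on \(\Dom D_{W_j}\).
\end{enumerate}
\end{definition}

The model is multiplication by a \emph{cutoff}, by which we mean a smooth \(\chi\colon U\to[0,1]\) that equals \(1\) near each \(V_i\setminus U\) and \(0\) near each \(W_j\setminus U\), extended to \(M_{ij}\) by these constants. The next theorem assumes neither hypoellipticity nor that \(U\) is precompact. We write \(1_U\) for the projection onto \(L^2(U;F)\).

\begin{theorem}\label{thm:defect}
Let \((D_{ij})\) be a quadruple with a partition. Suppose that \(D_{11}\) and \(D_{22}\) are \(B\)-Fredholm with parametrices \(Q_1\) and \(Q_2\), and define an operator on \(L^2(U;F)\) by
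\[
A\coloneqq 1_UD_{11}\Pi_{11}Q_11_U-1_UD_{22}\Pi_{22}Q_21_U .
\]
Then \(D_{12}\) and \(D_{21}\) are both \(B\)-Fredholm if and only if \(1-A^2\) is, and in that case
\[
\delta=\ind_B(1+A).
\]
\end{theorem}

If the partition is a cutoff \(\chi\), then modulo compact operators
\[
A=[D,\chi](Q_1-Q_2)\quad\text{on }L^2(U;F).
\]
This covers every first-order operator when \(U\) is precompact. It also covers the situation of \cite[Theorem 1.1]{Fries}, where \(A\) is compact, so that theorem is a special case. See Proposition~\ref{prop:partitions} for both claims. In general the correction term does not vanish.

\begin{theorem}\label{thm:torus}
For every \(k\in\bZ\) there is a quadruple of first-order \(2\times2\) systems on the two-torus that are all Fredholm, with
\[
\ind D_{11}=\ind D_{12}=\ind D_{21}=0,\qquad \ind D_{22}=k .
\]
There is also a quadruple of such systems with exactly three Fredholm members.
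\end{theorem}

In particular, ``compact'' cannot be replaced by ``bounded'' in the commutator condition of \cite{Fries}. Failure of the Fredholm property through a choice of boundary conditions was found earlier by B\"ar-Hannes \cite[Section 4]{BH} for the Lorentzian Dirac operator.

It remains to say which operators on \(U\) force the relative index theorem, whatever is attached to \(U\). For this we take \(B=\bC\). A \emph{neck} is a compact manifold \(N\) with interior \(U\) and boundary \(\partial_-N\sqcup\partial_+N\), with density, bundles and operator \(D\) smooth up to the boundary. A quadruple \emph{has neck \(N\)} if the inclusion of \(U\) extends to an embedding of \(N\), with these data, into each \(M_{ij}\) such that \(\partial_-N\subseteq V_i\) and \(\partial_+N\subseteq W_j\). Put \(N_\pm=U\cup\partial_\pm N\). The quadruple is \emph{on \(N\)} if \(V_i=N_-\) and \(W_j=N_+\), so that its members differ only in their boundary conditions.

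Let \(D_N\) and \(D_\pm\) be the closures of \(D\) on \(C^\infty(N;E)\) and \(C_c^\infty(N_\pm;E)\). Let \(P_Y\) be the orthogonal projection onto
\[
Y\coloneqq\{\,y\in L^2(U;F):D^\dagger y=0\,\}=(\Ran D_U)^\perp,
\]
and put \(T_\pm\coloneqq P_YD_\pm\colon\Dom D_\pm\to Y\). We call the neck \emph{opaque} if
\begin{enumerate}
\item[(O1)] \(\Dom D_-\cap\Dom D_+=\Dom D_U\);
\item[(O2)] there is a bounded operator \(\pi\) on \(Y\) such that \((1-\pi)T_-\) and \(\pi T_+\) are compact.
\end{enumerate}

\begin{theorem}\label{thm:char}
Let \(N\) be a neck with an arbitrary differential operator \(D\), and suppose that some quadruple with neck \(N\) has a Fredholm member. Then the following are equivalent:
\begin{enumerate}
\item the neck is opaque;
\item the relative index theorem holds for every quadruple with neck \(N\);
\item \(\delta=0\) for every quadruple with neck \(N\) whose four members are Fredholm.
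\end{enumerate}
If some quadruple on \(N\) has a Fredholm member, it suffices to test the third statement on quadruples on \(N\).
\end{theorem}

The hypothesis only excludes the case in which the second and third statements are vacuous. For first-order operators, and many others, opacity takes a simpler form.

\begin{corollary}\label{cor:flux}
In Theorem~\ref{thm:char}, suppose that a cutoff \(\chi\) preserves \(\Dom D_N\), as it does if \(D\) has order one. Then the three statements hold if and only if the \emph{flux}
\[
\Phi\coloneqq P_Y[D,\chi]\colon\ker D_N\to Y
\]
is compact. If it is not, then every integer is the defect of a quadruple on \(N\), and some quadruple on \(N\) has exactly three Fredholm members.
\end{corollary}

The pairing \(\braket{y,\Phi u}\) is the conserved Green's form between solutions of \(Du=0\) and of \(D^\dagger y=0\), and it does not depend on \(\chi\). The necessity of opacity is proven using non-local boundary conditions. We do not claim that every non-opaque neck can be completed to a counterexample on closed manifolds.

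Section~\ref{sec:examples} contains examples and the proof of Theorem~\ref{thm:torus}. In Section~\ref{sec:rit} we prove Theorem~\ref{thm:defect} and deduce the first part of Theorem~\ref{thm:hypo}. Section~\ref{sec:char} proves Theorem~\ref{thm:char} and Corollary~\ref{cor:flux}, and Section~\ref{sec:odd} treats self-adjoint operators.

\section{Examples}\label{sec:examples}

In this section \(B=\bC\).

\subsection{Hypoelliptic operators with large commutators}

The commutator condition in \cite{Fries} already fails for simple hypoelliptic systems. Let \(\Delta\) be the non-negative Laplacian on a flat torus.

\begin{example}
The Stokes operator \(D(u,p)=(\Delta u+\nabla p,\operatorname{div}u)\) is hypoelliptic. It is Fredholm because its symbol has a uniformly bounded inverse at the non-zero frequencies. The sections \(v_\xi=(-i\xi|\xi|^{-2},1)e^{ix\cdot\xi}\) satisfy \(Dv_\xi=(0,e^{ix\cdot\xi})\), so they tend weakly to zero in \(\Dom D\) as \(\xi\to\infty\). For a smooth function \(a\),
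\[
[D,a]v_\xi=\bigl(\nabla a-2|\xi|^{-2}(\xi\cdot\nabla a)\xi,\;0\bigr)e^{ix\cdot\xi}+O(|\xi|^{-1}),
\]
whose norm tends to \(\norm{\nabla a}_{L^2}\). Hence \([D,a]\) is relatively compact only for constant \(a\).
\end{example}

\begin{example}\label{ex:nofunction}
Let \(\Lambda=1+\Delta\). The operator
\[
D=\pmat{\Lambda&\Lambda^2\\0&\Lambda}\quad\text{has the bounded inverse}\quad Q=\pmat{\Lambda^{-1}&-1\\0&\Lambda^{-1}}
\]
and is hypoelliptic. The upper right entry of \(DaQ\) is \(\Lambda[\Lambda,a]\Lambda^{-1}\), which has a non-zero principal symbol of order one unless \(a\) is constant. So no non-constant smooth function preserves \(\Dom D\). Theorem~\ref{thm:hypo} nevertheless applies whenever the operator on a precompact \(U\) has this form, whatever the operator is elsewhere.
\end{example}

\subsection{Two necks}

\begin{example}
Let \(N=[-1,1]\times S^1\) with coordinates \((t,x)\). The operator \(D=\partial_t\) is invertible under the condition \(u|_{t=-1}=0\). Both \(\ker D_N\) and \(Y\) consist of the \(L^2\)-functions of \(x\) alone, and \(\Phi=-\frac12\). This neck is not opaque.

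For \(D=t\partial_t+1\) we have \(\ker D_N=0\), since \(h(x)/t\) is not square integrable for \(h\neq0\). The map \(f\mapsto\int_0^1f(st,x)\,ds\) is bounded by Hardy's inequality and preserves \(C^\infty(N)\), and it inverts \(D_N\). By Corollary~\ref{cor:flux} the relative index theorem holds across this neck. Here \(D\) is nowhere hypoelliptic, and testing on \(e^{inx}\) shows that \([D,a]\) is not relatively compact for any non-zero \(a\in C_c^\infty(U)\).
\end{example}

\subsection{A counterexample on the torus}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let \(M=(\bR/3\bZ)\times(\bR/2\pi\bZ)\) with coordinates \((t,x)\). For \(l=0,1,2\) let \(\rho_l(t)\geq0\) be smooth, with integral one and support in \([l+\frac13,l+\frac23]\). For \(\alpha\in\bC\) and \(\beta\in C^\infty(S^1)\) put
\[
D_{\alpha,\beta}=\partial_t+\pmat{-i\rho_0\partial_x&-\alpha\rho_2\\-\beta(x)\rho_1&\rho_0\log2}.
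\]
By Friedrichs' lemma, its closure on \(C^\infty(M;\bC^2)\) is its maximal realization. We claim that it is Fredholm if and only if \(1+2\alpha\beta\) has no zeros, and that its index is then the winding number of \(1+2\alpha\beta\).

Let \(L\) be the maximal realization of the same expression on \((0,3)\times S^1\). Near \(t=0\) and \(t=3\) we have \(L=\partial_t\). Hence \(\gamma u=u(3)-u(0)\) is a bounded surjection \(\Dom L\to L^2(S^1;\bC^2)\), and \(D_{\alpha,\beta}=L|_{\ker\gamma}\). The operator \(L\) is surjective too. Indeed, on \([0,1]\) the \(n\)th Fourier mode of the first equation involves \(\partial_t+n\rho_0\), which we integrate forwards if \(n\geq0\) and backwards if \(n<0\), with integral kernels bounded by one. The second equation on \([0,1]\) and the system on \([1,3]\) are ordinary differential equations in \(L^2(S^1)\) with bounded coefficients. It follows that \(L|_{\ker\gamma}\) and \(\gamma|_{\ker L}\) have the same kernel, and that both cokernels are isomorphic to \(\Dom L/(\ker L+\ker\gamma)\).

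Let \(P_+\) and \(P_-\) project onto the modes \(n\geq0\) and \(n<0\). An element \(u\in\ker L\) is parametrized by \(h=P_+u_1(0)+P_-u_1(1)\) and \(w=u_2(1)\), which are arbitrary in \(L^2(S^1)\). The \(n\)th mode of \(u_1(1)\) is \(e^{-n}\) times that of \(u_1(0)\). So \(u_1(0)=P_+h\) and \(u_1(1)=P_-h\) up to compact operators applied to \(h\). Furthermore,
\[
u_2(0)=2w,\qquad u(3)=\pmat{1&\alpha\\0&1}\pmat{1&0\\\beta&1}u(1).
\]
Modulo compact operators, \(\gamma|_{\ker L}\) therefore acts on \((h,w)\) as
\[
\pmat{(1+\alpha\beta)P_--P_+&\alpha\\\beta P_-&-1}.
\]
The Schur complement of the entry \(-1\) is \((1+2\alpha\beta)P_--P_+\), and the claim follows from the index theorem for Toeplitz operators.

Now take \(V_i=\{t\notin[\frac43,\frac53]\}\) and \(W_j=\{1<t<2\}\). The operator \(D_{\alpha,\beta}\) is independent of \(\beta\) on \(V_i\) and of \(\alpha\) on \(W_j\), so \(D_{ij}=D_{\alpha_i,\beta_j}\) is a quadruple. Choose \(\alpha_1=\beta_1=0\), \(\alpha_2=1\) and \(\beta_2=(\varphi-1)/2\). Then \(1+2\alpha_i\beta_j\) equals \(\varphi\) for \(i=j=2\) and \(1\) otherwise. The choices \(\varphi=e^{ikx}\) and \(\varphi=0\) prove the theorem.
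\end{proof}

\section{The relative index theorem and its defect}\label{sec:rit}

\subsection{Preliminaries on Hilbert modules and partitions}

We write \(\cL\) and \(\cK\) for the adjointable and the compact operators between Hilbert \(B\)-modules, and \(\sim\) for equality modulo \(\cK\). The \(B\)-Fredholm index is additive under compositions and direct sums, vanishes on invertible operators, and is unchanged by compact perturbations and norm-continuous homotopies \cite[Chapter 4]{GVF}. An adjointable operator with closed range has orthogonally complemented range \cite[Theorem 3.2]{Lance}. A densely defined closed operator with densely defined adjoint is regular if and only if its graph is orthogonally complemented \cite[Chapter 9]{Lance}. In that case the operator and the inclusion are adjointable maps from its domain.

All our realizations are restrictions of the maximal realization of \(D\), so their adjoints are densely defined. The following is a variant of \cite[Lemma 3.1]{Fries}.

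\begin{lemma}\label{lem:adj}
Let \(L\) be a densely defined closed operator with densely defined adjoint, and let \(S\) be an adjointable operator on a Hilbert module \(\cH\) with range in \(\Dom L\). Then \(LS\) is adjointable and \(S\in\cL(\cH,\Dom L)\).
\end{lemma}

\begin{proof}
The closed graph theorem shows that \(LS\) is bounded. For \(y\in\Dom L^*\) we have \(\braket{LSx,y}=\braket{x,S^*L^*y}\), hence \(\norm{S^*L^*y}\leq\norm{LS}\norm{y}\), and \(S^*L^*\) extends to an adjoint of \(LS\). The adjoint of \(S\colon\cH\to\Dom L\) is \(u\mapsto S^*u+(LS)^*Lu\).
\end{proof}

From now on \(G_U,G_{V_i},G_{W_j},G_{ij}\) denote the domains of \(D_U,D_{V_i},D_{W_j},D_{ij}\) with their graph inner products, and we drop the indices on \(\Pi_{ij}\). A partition preserves \(G_U\), \(G_{V_i}\) and \(G_{W_j}\). As \(G_{V_i}+G_{W_j}\) is dense in \(G_{ij}\), it also satisfies
\begin{equation}\label{eq:ranges}
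\Pi G_{ij}\subseteq G_{V_i},\qquad(1-\Pi)G_{ij}\subseteq G_{W_j},\qquad\Pi(1-\Pi)G_{ij}\subseteq G_U.
\end{equation}

Suppose that \(U\) is precompact in \(M_{11}\), and let \(\{\chi,1-\chi\}\) be a smooth partition of unity on \(M_{11}\) subordinate to \(\{V_1,W_1\}\). Then \(d\chi\) has compact support in \(U\), and \(\chi\) is a cutoff. Indeed, if points of \(U\) with \(\chi\neq1\) converged to a point of \(V_2\setminus U\), a subsequence would also converge to a point of \(\supp(1-\chi)\subseteq W_1\), and \(M_{21}\) would not be Hausdorff. The argument for \(W_2\) is the same.

\begin{proposition}\label{prop:partitions}
\begin{enumerate}
\item If \(\chi\) is a cutoff and \([D,\chi]\) is bounded on \(L^2\), then \(\chi\) is a partition.
\item Under the hypotheses of \cite[Theorem 1.1]{Fries}, every cutoff \(\chi\) is a partition and \([D,\chi]\) is compact on each \(G_{ij}\).
\item If \(B=\bC\), a partition exists if and only if \(G_{V_i}+G_{W_j}=G_{ij}\) and \(G_{V_i}\cap G_{W_j}=G_U\) for all \(i,j\).
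\end{enumerate}
\end{proposition}

\begin{proof}
A cutoff satisfies \((1-\chi)C_c^\infty(V_i;E)\subseteq C_c^\infty(U;E)\) and \(\chi C_c^\infty(W_j;E)\subseteq C_c^\infty(U;E)\). The first statement follows by continuity and Lemma~\ref{lem:adj}. In the second, \(U\) is precompact, the realizations have cores of smooth sections preserved by \(\chi\), and \([D,a]\) is compact on \(G_{ij}\) for \(a\in C_c^\infty(U)\). As in \cite{Fries}, take \(a=1\) near \(\supp d\chi\). Then \([D,\chi]=[D,\chi a]-\chi[D,a]\) is compact on \(G_{ij}\), and we conclude as before.

In the third statement, necessity follows from \(u=\Pi u+(1-\Pi)u\). Conversely, \(G_{ij}\) is the direct sum of the closed subspaces \(G_{V_i}\ominus G_U\) and \(G_{W_j}\), and the projections onto the first summand form a partition.
\end{proof}

\subsection{A polynomial substitute for Bunke's unitary}

The proofs in \cite{Bunke, Fries} compare
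\[
\cD\coloneqq D_{11}\oplus D_{22}\quad\text{with}\quad\cD'\coloneqq D_{12}\oplus D_{21}
\]
by a rotation matrix whose entries are cutoff functions. A partition has no continuous functional calculus, so we use polynomial matrices, as in Whitehead's lemma in algebraic \(K\)-theory. Call \(R=(r_{kl})\in SL_2(\bR[x])\) a \emph{switch} if
\[
R(1)=\pmat{1&0\\0&1},\qquad R(0)=\pmat{0&-1\\1&0}.
\]

\begin{lemma}\label{lem:switch}
For a partition \(\Pi\) and a switch \(R\), the matrix \(R(\Pi)\) is a bounded bijection \(G_{11}\oplus G_{22}\to G_{12}\oplus G_{21}\). If \(\cD\) is regular, then \(R(\Pi)\) is adjointable and \(\cD'\) is regular.
\end{lemma}

\begin{proof}
The diagonal entries of \(R\) are divisible by \(x\) and the others by \(1-x\). By \eqref{eq:ranges}, \(r_{ll}(\Pi)\) maps \(G_{ll}\) into \(G_{V_l}\), and \(r_{kl}(\Pi)\) maps \(G_{ll}\) into \(G_{W_l}\) for \(k\neq l\). The first row of \(R(\Pi)\) thus takes values in \(G_{V_1}+G_{W_2}\subseteq G_{12}\), and the second in \(G_{W_1}+G_{V_2}\subseteq G_{21}\). The polynomial matrix \(R^{-1}\) has the same divisibility properties and defines a map in the opposite direction. By the second condition in Definition~\ref{def:partition}, the two compositions are computed by multiplying polynomials, so both are the identity.

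Let \(\cD\) be regular. Then \(R(\Pi)\) is adjointable as a map into \(L^2(M_{12};E)\oplus L^2(M_{21};E)\), since restriction to an open set and extension by zero are adjointable. By Lemma~\ref{lem:adj} it is adjointable as a map into \(G_{12}\oplus G_{21}\), and \(u\mapsto(R(\Pi)u,\cD'R(\Pi)u)\) is adjointable. The range of the last map is the graph of \(\cD'\), which is closed and therefore complemented.
\end{proof}

\subsection{The defect formula}

The next lemma rests on the classical identities for a pair of idempotents, see \cite{ASS}. Our operators are not idempotent modulo \(\cK\), but their difference annihilates the error.

\begin{lemma}\label{lem:algebra}
Let \(P_1,P_2\in\cL(\cH)\) and \(A=P_1-P_2\), and suppose that \(A(P_k-P_k^2)\sim0\) for \(k=1,2\). Then \(1+(2P_2-1)A\) is \(B\)-Fredholm if and only if \(1-A^2\) is, and in that case its index is \(\ind_B(1+A)\).
\end{lemma}

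\begin{proof}
Let \(p_k\) and \(a\) be the images in \(\cL(\cH)/\cK(\cH)\), let \(\cA\) be the unital algebra they generate, and put \(e_k=p_k-p_k^2\). From \(ae_k=0\) we get \(p_1e_k=p_2e_k=e_kp_k\). Hence \(I=e_1\cA+e_2\cA\) is a two-sided ideal of \(\cA\), and \(J=\{z\in\cA:zI=0\}\) is a two-sided ideal containing \(a\). If \(z,z'\in1+J\) and \(n=z-z'\in I\), then \(n^2=0\) and \(z=z'(1+n)\). Thus, of two elements of \(1+J\) that are congruent modulo \(I\), either both or neither are invertible in \(\cL(\cH)/\cK(\cH)\).

For \(\mu\in[-1,1]\) put
\[
c=p_2+\mu(1-p_2),\qquad c'=1-p_2+\mu p_2,\qquad t_\mu=1+ca,\qquad t_\mu'=1-ac'.
\]
Modulo \(I\) both \(p_2\) and \(p_2+a\) are idempotent. This gives \(p_2a+ap_2\equiv a-a^2\), and consequently \(p_2a^2\equiv a^2p_2\). Also \(cc'=c'c\equiv\mu\) and
\[
ca-ac'=(1-\mu)(p_2a+ap_2-a)\equiv-(1-\mu)a^2 .
\]
It follows that \(t_\mu t'_\mu\equiv t'_\mu t_\mu\equiv1-a^2\) modulo \(I\).

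If \(1-a^2\) is invertible, then so are \(t_\mu t_\mu'\) and \(t_\mu't_\mu\), and hence \(t_\mu\), for every \(\mu\). The straight line from \(1+(2P_2-1)A\) to \(1+A\) then consists of \(B\)-Fredholm operators. Conversely, suppose that \(t_{-1}=1+(2p_2-1)a\) is invertible. Since \(1+yz\) and \(1+zy\) are invertible together in any ring, so is \(t'_{-1}=1+a(2p_2-1)\). Therefore \(1-a^2\) is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Put \(\widetilde P_l=D_{ll}\Pi Q_l\) and \(P_l=1_U\widetilde P_l1_U\), so that \(A=P_1-P_2\). By \eqref{eq:ranges}, \(D\Pi u\) equals \(Du\) on \(V_l\setminus U\) and vanishes on \(W_l\setminus U\). In the decomposition
\[
L^2(M_{ll};F)=L^2(U;F)\oplus L^2(V_l\setminus U;F)\oplus L^2(W_l\setminus U;F)
\]
we therefore have, first for \(r(x)=x\) and then for every polynomial \(r\),
\begin{equation}\label{eq:triangular}
D_{ll}\,r(\Pi)\,Q_l\sim r(\widetilde P_l)\sim\pmat{r(P_l)&*&*\\0&r(1)&0\\0&0&r(0)}.
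\end{equation}

We first check the hypothesis of Lemma~\ref{lem:algebra}. The operator \(S_l=\Pi(1-\Pi)Q_l1_U\) has range in \(G_U\). By Lemma~\ref{lem:adj} it is adjointable both as a map into \(G_{11}\) and as a map into \(G_{22}\). By \eqref{eq:triangular} we have \(P_l-P_l^2\sim DS_l\), and hence
\[
P_k(P_l-P_l^2)\sim1_UD_{kk}\Pi Q_kD_{kk}S_l\sim D\Pi S_l .
\]
The right side does not depend on \(k\), because all \(\Pi_{ij}\) agree on \(G_U\). So \(A(P_l-P_l^2)\sim0\).

Now use the switch
\[
R(x)=\pmat{x&(x-1)(1+2x)\\1-x&x(3-2x)} .
\]
By Lemma~\ref{lem:switch}, \(\cD'\) is regular, and it is \(B\)-Fredholm if and only if \(\Xi=\cD'R(\Pi)(Q_1\oplus Q_2)\) is. In that case \(\delta=\ind_B\Xi\). Split the source and the target of \(\Xi\) into \(L^2(U;F)^2\) and the four summands outside \(U\). Then \eqref{eq:triangular} gives
\[
\Xi\sim\pmat{\Xi_U&*\\0&\Theta},\qquad\Xi_U=\pmat{P_1&r_{12}(P_2)\\1-P_1&r_{22}(P_2)},
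\]
where the unitary \(\Theta\) sends each of the four outer summands to its copy in the target, with a sign. So \(\Xi\) and \(\Xi_U\) are \(B\)-Fredholm together and have the same index. The matrix \(\Xi_U\) is obtained from \(R(P_2)\) by adding \((A,-A)\) to the first column. As \(r_{22}+r_{12}=2x-1\) and \(r_{11}+r_{21}=1\),
\[
R(P_2)^{-1}\Xi_U=\pmat{1+(2P_2-1)A&0\\-A&1}.
\]
Lemma~\ref{lem:algebra} completes the proof.
\end{proof}

\subsection{Partitions for hypoelliptic operators}\label{sec:hypo}

Hypoellipticity controls \([D,\chi]u\) only where \(Du\) is smooth. We will therefore split \(u\) into three pieces and cut each piece at a place where it is smooth.

\begin{lemma}\label{lem:smooth}
Let \(\Omega\subseteq U\) be open and let \(S\colon\cH\to L^2(\Omega;E)\) be a bounded \(B\)-linear map whose range consists of smooth sections. Let \(L\) be a differential operator from \(E\) to \(F\) whose coefficients have compact support in \(\Omega\). Then \(LS\) is bounded. If \(S\) is adjointable, then \(LS\) is compact.
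\end{lemma}

\begin{proof}
Boundedness follows from the closed graph theorem. If \(S\) is adjointable, then so is \(LS\) for every such \(L\), by Lemma~\ref{lem:adj} applied to the maximal realization of \(L\). Using a partition of unity, we may assume that the coefficients of \(L\) are supported in a small coordinate cube over which \(F\) is trivial with fibre \(F_0\). Regard the cube as part of a flat torus \(\mathbb T^n\). Then \(LS=(1+\Delta)^{-1}\bigl((1+\Delta)L\bigr)S\). The first factor is compact on \(L^2(\mathbb T^n)\otimes F_0\), because \(F_0\) is finitely generated and projective, and the rest is adjointable.
\end{proof}

\begin{proposition}\label{prop:hypo}
Suppose that \(U\) is precompact in \(M_{11}\), that \(D\) is hypoelliptic on \(U\), and that at least one \(D_{ij}\) is \(B\)-Fredholm. For every cutoff \(\chi\) there is a partition \(\Pi\) such that
\[
D_{ij}\Pi\sim\chi D_{ij}\quad\text{whenever \(D_{ij}\) is regular.}
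\]
Moreover, \(\Pi\) acts boundedly on the maximal domain of \(D\) on \(U\), and it commutes with restriction to \(U\).
\end{proposition}

\begin{proof}
Let \(Q_0\) be a parametrix of a \(B\)-Fredholm member, so that \(DQ_0=1-K_0\) with \(K_0\) compact. Choose a finite sum \(K_1=\sum g_k\braket{h_k,\cdot}\) with smooth \(g_k\) and \(\norm{K_0-K_1}<1\). Then \(Q=Q_0(1-K_0+K_1)^{-1}\) satisfies
\[
DQ=1-K,\qquad K=K_1(1-K_0+K_1)^{-1},
\]
where \(K\) is compact and its range consists of smooth sections. We use this one operator \(Q\) for all four manifolds.

Choose cutoffs \(\chi_\pm\) with \(\chi_+=1\) near \(\supp\chi\) and \(\chi_-=0\) near \(\supp(1-\chi)\). Then \(\chi_\pm-\chi\in C_c^\infty(U)\). Choose also \(a\in C_c^\infty(U)\) with \(a=1\) near \(\supp d\chi\). Let \(u\) be in the maximal domain of \(D\) on \(U\) or on some \(M_{ij}\), and put
\[
f_+=\chi aDu,\qquad f_-=(1-\chi)aDu,\qquad w_\pm=(Qf_\pm)|_U,\qquad w=u|_U-w_+-w_- .
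\]
This makes sense because \(f_\pm\) are supported in \(U\). On \(U\) we have
\begin{equation}\label{eq:pieces}
Dw_\pm=f_\pm-Kf_\pm,\qquad Dw=(1-a)Du+K(f_++f_-).
\end{equation}
Define
\[
\Pi u\coloneqq\chi u+(\chi_+-\chi)w_++(\chi_--\chi)w_- .
\]
Outside a compact subset of \(U\) this is \(\chi u\) with \(\chi\) locally constant, and on \(U\) it is \(\chi w+\chi_+w_++\chi_-w_-\). Since \(\chi_+\chi=\chi\) and \(\chi_-(1-\chi)=0\), we have \((\chi_+-\chi)f_++(\chi_--\chi)f_-=0\). Hence \(D\Pi u=\chi Du+Cu\) as distributions, where
\[
Cu=[D,\chi]w+\sum_\pm[D,\chi_\pm]w_\pm-\sum_\pm(\chi_\pm-\chi)Kf_\pm .
\]
By \eqref{eq:pieces} and hypoellipticity, \(w\) is smooth in the interior of \(\{a=1\}\), \(w_+\) is smooth on \(U\setminus\supp\chi\), and \(w_-\) is smooth on \(U\setminus\supp(1-\chi)\). The coefficients of \([D,\chi]\), \([D,\chi_+]\) and \([D,\chi_-]\) have compact support in these three open sets, respectively. By Lemma~\ref{lem:smooth}, \(C\) is bounded from the maximal domain to \(L^2\), and it is compact on \(G_{ij}\) if \(D_{ij}\) is regular. In particular \(\Pi\) is bounded on the maximal domain.

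If \(u\) is smooth, then \(w_\pm\) are smooth on all of \(U\) by \eqref{eq:pieces}, so \(\Pi u-\chi u\in C_c^\infty(U;E)\). Thus \(1-\Pi\) maps \(C_c^\infty(V_i;E)\), and \(\Pi\) maps \(C_c^\infty(W_j;E)\), into \(C_c^\infty(U;E)\). By continuity the first condition in Definition~\ref{def:partition} holds, and hence \(\Pi\) preserves \(G_{ij}\). The second condition holds because \(\Pi u-\chi u\) depends only on \(u|_U\). If \(D_{ij}\) is regular, then \(\Pi\colon G_{ij}\to L^2(M_{ij};E)\) is adjointable by its definition, so \(\Pi\in\cL(G_{ij})\) by Lemma~\ref{lem:adj}.
\end{proof}

\begin{proof}[Proof of the first statement in Theorem~\ref{thm:hypo}]
Let \(D_{11}\) and \(D_{22}\) be \(B\)-Fredholm. For the partition in Proposition~\ref{prop:hypo} we have \(1_UD_{ll}\Pi Q_l1_U\sim\chi\) for \(l=1,2\). So \(A\) is compact, and Theorem~\ref{thm:defect} shows that \(D_{12}\) and \(D_{21}\) are \(B\)-Fredholm and \(\delta=0\). For the converse, take the partition from Proposition~\ref{prop:hypo} and apply Theorem~\ref{thm:defect} with \(W_1\) and \(W_2\) interchanged.
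\end{proof}

\section{A characterization of the relative index property}\label{sec:char}

In this section \(B=\bC\), and \(N\) is a neck as in Theorem~\ref{thm:char}. Being a restriction of a Fredholm operator, \(D_U\) has closed range and a kernel of finite dimension \(d\).

\subsection{Sufficiency of opacity}

We begin by factoring out \(D_U\). Let \(D_{ij}\) be a member of a quadruple with neck \(N\), and put
\[
X_i=G_{V_i}\ominus G_U,\qquad Z_j=G_{W_j}\ominus G_U,\qquad G_{ij}'=G_{ij}\ominus G_U,\qquad H_\pm=\Dom D_\pm\ominus G_U .
\]
Restriction to \(N\) maps \(X_i\) into \(H_-\) and \(Z_j\) into \(H_+\). Condition (O1) says that \(H_-\cap H_+=0\). The addition map \(\sigma\colon X_i\oplus Z_j\to G'_{ij}\), defined on the external direct sum, has dense range. Let \(D'\) be the restriction of \(D_{ij}\) to \(G'_{ij}\), followed by the projection onto
\[
L^2(M_{ij};F)\ominus\Ran D_U=L^2(V_i\setminus U;F)\oplus Y\oplus L^2(W_j\setminus U;F).
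\]
Then \(\widehat D_{ij}\coloneqq D'\sigma\) is given by
\begin{equation}\label{eq:hat}
\widehat D_{ij}(x,z)=\bigl(Dx|_{V_i\setminus U},\;T_-(x|_N)+T_+(z|_N),\;Dz|_{W_j\setminus U}\bigr).
\end{equation}

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item \(D_{ij}\) is Fredholm if and only if \(D'\) is, and then \(\ind D_{ij}=d+\ind D'\).
\item If \(\widehat D_{ij}\) is Fredholm, so is \(D_{ij}\). If (O1) also holds, then \(\ind D_{ij}=d+\ind\widehat D_{ij}\).
\item If (O2) holds and \(D_{ij}\) is Fredholm, so is \(\widehat D_{ij}\).
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because \(D_{ij}\) is triangular, with diagonal entries \(D_U\colon G_U\to\Ran D_U\) and \(D'\).

If \(D'\sigma\) is Fredholm, then \(\sigma\) has finite-dimensional kernel and closed range, so it is onto and \(D'\) is Fredholm. If \(\sigma(x,z)=0\), then \(x\) vanishes outside \(U\) and \(x|_N\in H_-\cap H_+\). So \(\sigma\) is injective under (O1). This proves the second statement.

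For the third, put \(\tilde\pi=1\oplus\pi\oplus0\). By \eqref{eq:hat} and (O2),
\[
\pmat{\tilde\pi D'\\(1-\tilde\pi)D'}\sigma\sim D'|_{X_i}\oplus D'|_{Z_j}.
\]
The right side is left invertible modulo compact operators, hence so is \(\sigma\). Having dense range, \(\sigma\) is Fredholm.
\end{proof}

\begin{proof}[Proof of \(1\Rightarrow2\Rightarrow3\) in Theorem~\ref{thm:char}]
By Lemma~\ref{lem:reduce} it suffices to compare \(\widehat D_{11}\oplus\widehat D_{22}\) with \(\widehat D_{12}\oplus\widehat D_{21}\). After reordering summands, both are defined on \(X_1\oplus X_2\oplus Z_1\oplus Z_2\) and have the same target. They differ only in their components in \(Y\oplus Y\). Suppressing the restriction to \(N\), these are
\[
\pmat{T_-x_1+T_+z_1\\T_-x_2+T_+z_2}\quad\text{and}\quad\pmat{T_-x_1+T_+z_2\\T_-x_2+T_+z_1}.
\]
Let \(J\) act as \(\left(\begin{smallmatrix}\pi&1-\pi\\1-\pi&\pi\end{smallmatrix}\right)\) on \(Y\oplus Y\) and as the identity on the rest of the target. By (O2), composition with \(J\) carries each of the two operators to the other modulo compact operators. If one of them is Fredholm, then \(J^2\sim1\), so \(J\) is Fredholm of index zero. The other is then Fredholm with the same index. The implication \(2\Rightarrow3\) is trivial.
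\end{proof}

\subsection{Necessity of opacity}

\begin{lemma}\label{lem:rankone}
Suppose that \(D_{ij}\) is Fredholm and that \(\sigma\) is not invertible. Then there is a quadruple with neck \(N\) of four Fredholm operators on the manifold \(M_{ij}\) with \(\delta\neq0\).
\end{lemma}

\begin{proof}
Write \(X,Z,G'\) for \(X_i,Z_j,G'_{ij}\), and take orthogonal complements in \(G'\). Suppose that \(X^\perp+Z^\perp=G'\). Writing \(x\in X\) as \(x'+z'\) with \(x'\in X^\perp\) and \(z'\in Z^\perp\), we get \(\sigma^*z'=(x,0)\), and similarly for \(Z\). So \(\sigma^*\) is onto, and \(\sigma\) is bounded below with dense range, contrary to assumption. Hence there is a \(g\in G'\setminus(X^\perp+Z^\perp)\).

Put \(X^g=X\cap g^\perp\) and \(Z^g=Z\cap g^\perp\). A vector orthogonal to \(X^g+Z\) lies in \((X^\perp+\bC g)\cap Z^\perp\), which equals \(X^\perp\cap Z^\perp=0\) by the choice of \(g\). So \(X^g+Z\) is dense in \(G'\), and likewise \(X+Z^g\). The closure of \(X^g+Z^g\) is orthogonal to \(g\) and has codimension one or two.

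Form the quadruple with domains \(G_U\oplus X\) and \(G_U\oplus X^g\) on \(V_i\), and \(G_U\oplus Z\) and \(G_U\oplus Z^g\) on \(W_j\). These are dense in \(L^2\). For example, a section on \(V_i\) that is \(L^2\)-orthogonal to \(G_U\oplus X^g\) vanishes on \(U\). It is then \(L^2\)-orthogonal to \(Z\), hence to \(G_{ij}\), and so it is zero. Three members of the quadruple equal \(D_{ij}\), and the fourth is Fredholm of smaller index.
\end{proof}

Closed subspaces \(X\subseteq H_-\) and \(Z\subseteq H_+\) define a realization on \(N\), for which \eqref{eq:hat} becomes
\[
T_{X,Z}\colon X\oplus Z\to Y,\qquad(x,z)\mapsto T_-x+T_+z .
\]

\begin{lemma}\label{lem:onN}
If some \(\widehat D_{ij}\) is Fredholm, then so is some \(T_{X,Z}\).
\end{lemma}

\begin{proof}
By \eqref{eq:hat}, the preimage of \(0\oplus Y\oplus0\) has the form \(X^0\oplus Z^0\), and \(\widehat D_{ij}\) restricts to a Fredholm operator \(X^0\oplus Z^0\to Y\). This operator factors through the restriction maps \(X^0\to H_-\) and \(Z^0\to H_+\), which therefore have finite-dimensional kernels and closed ranges. Take these ranges for \(X\) and \(Z\).
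\end{proof}

The next proof uses the standard encoding of an operator by four subspaces, see \cite{EW}. Graph boundary conditions of a similar kind appear in \cite[Section 4]{BH}.

\begin{lemma}\label{lem:four}
Suppose that some \(T_{X,Z}\) is Fredholm of index \(n\) and that (O2) fails. For every \(S\in\cL(\ell^2)\) there are closed subspaces \(X_1,X_2\subseteq H_-\) and \(Z_1,Z_2\subseteq H_+\) with the following properties. For \((i,j)\neq(2,2)\), the operator \(T_{X_i,Z_j}\) is Fredholm of index \(n\). The operator \(T_{X_2,Z_2}\) is Fredholm if and only if \(S\) is, and then its index is \(n+\ind S\).
\end{lemma}

\begin{proof}
As \(T_\pm\) vanish on \(G_U\), we regard them as operators on \(H_\pm\). Let \((q_-,q_+)\colon Y\to X\oplus Z\) be a parametrix of \(T_{X,Z}\), so that \(T_-q_-+T_+q_+\sim1\). If \(q_+T_-\) and \(q_-T_+\) were both compact, then \(\pi=T_-q_-\) would satisfy (O2). By symmetry we may assume that \(q_+T_-\colon H_-\to Z\) is not compact. It is then bounded below on an infinite-dimensional closed subspace. So there are an infinite-dimensional closed subspace \(L\subseteq Z\) and a bounded \(s_0\colon L\to H_-\) with \(q_+T_-s_0=1_L\). The map \(s=s_0-q_-T_-s_0\colon L\to H_-\) satisfies
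\begin{equation}\label{eq:transmit}
T_-s\sim T_+|_L .
\end{equation}
Consider the map \(X\oplus L\to H_-\) given by \((x,l)\mapsto x+sl\). Its composition with \(T_-\) is a compact perturbation of a restriction of \(T_{X,Z}\), so it has closed range and finite-dimensional kernel. Replacing \(L\) by its subspace orthogonal to the \(L\)-components of this kernel, we make the map injective.

Identify \(L\) with \(\ell^2\oplus\ell^2\) and put
\[
L_1=\ell^2\oplus0,\qquad L_2=\{(v,v):v\in\ell^2\},\qquad L_1'=0\oplus\ell^2,\qquad L_2'=\{(v-Sv,v):v\in\ell^2\}.
\]
The addition map \(\tau_{ij}\colon L_i\oplus L_j'\to L\) is invertible for \((i,j)\neq(2,2)\), and \(\tau_{22}\) equals \(1\oplus S\) up to invertible factors. Set
\[
X_i=X+sL_i\cong X\oplus L_i,\qquad Z_j=L_j'\oplus(Z\ominus L).
\]
By \eqref{eq:transmit}, \(T_{X_i,Z_j}\sim T_{X,Z}\circ(1_X\oplus\tau_{ij}\oplus1_{Z\ominus L})\) under this identification.
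\end{proof}

\begin{proof}[Proof of \(3\Rightarrow1\) in Theorem~\ref{thm:char}]
By Lemma~\ref{lem:rankone}, \(\sigma\) is invertible for every Fredholm member of a quadruple with neck \(N\). For the member given by the hypothesis, \(\widehat D_{ij}\) is therefore Fredholm, and Lemma~\ref{lem:onN} provides a Fredholm \(T_{X,Z}\).

Let \(g\in H_-\cap H_+\). Then \(T_{X+\bC g,Z+\bC g}\) is Fredholm, and by Lemma~\ref{lem:reduce} so is the corresponding realization on \(N\). Its addition map is invertible and annihilates \((g,-g)\), so \(g=0\). This proves (O1). If (O2) failed, Lemmas~\ref{lem:four} and~\ref{lem:reduce} would give a Fredholm quadruple on \(N\) with \(\delta=-\ind S\) for any Fredholm \(S\), which is a contradiction.

Every quadruple used here lives on \(N\) or on the manifold of the given member. This proves the last sentence of the theorem.
\end{proof}

\subsection{The flux}

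\begin{proof}[Proof of Corollary~\ref{cor:flux}]
By the closed graph theorem \(\chi\) is bounded on \(\Dom D_N\). As in Proposition~\ref{prop:partitions}, it is then a partition of every quadruple with neck \(N\). Hence \(\sigma\) is always invertible and (O1) holds. If (O2) holds, then for \(u\in\ker D_N\) we have \(\Phi u=T_-\chi u=-T_+(1-\chi)u\). So
\[
\Phi=(1-\pi)T_-\chi-\pi T_+(1-\chi)
\]
is compact.

Conversely, let \(\Phi\) be compact and put \(T=P_YD_N\). The range of \(D_N\) contains \(1_U\Ran D_{ij}\) for a Fredholm \(D_{ij}\). So the range of \(T\) has finite codimension and is closed. Let \(T^+\) be its generalized inverse, so that \(1-T^+T\) is the projection onto \(\ker T=\ker D_N+G_U\). The operator \(T\chi\) equals \(\Phi\) on \(\ker D_N\) and vanishes on \(G_U\), so it is compact on \(\ker T\) by the open mapping theorem. Thus \(\pi=T\chi T^+\) satisfies \(\pi T\sim T\chi\). Since \(T\chi=T_-\) on \(\Dom D_-\) and \(T\chi=0\) on \(\Dom D_+\), this gives (O2).

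Finally, as \(\sigma\) is invertible, \(D_{ij}\) and \(\widehat D_{ij}\) are always Fredholm together, with indices differing by \(d\). If \(\Phi\) is not compact, apply Lemmas~\ref{lem:onN} and~\ref{lem:four} with \(S\) of arbitrary index, and with \(S=0\).
\end{proof}

\section{The relative index theorem in odd \texorpdfstring{\(K\)}{K}-theory}\label{sec:odd}

A self-adjoint \(B\)-Fredholm operator \(D\) on \(\cH\) has a class \([D]\in KK^1(\bC,B)=K_1(B)\). It is represented by \((\cH,\varphi(D))\), where \(\varphi\) is any odd, continuous, non-decreasing function with limits \(\pm1\) such that \(\varphi(D)^2\sim1\). See \cite{Wahl} and \cite[Section 5.2]{Fries}. We will connect \(\cD\) to \(\cD'\) by rotating the gluing. A rotation homotopy is used for Fredholm modules in \cite{Naz}. Here the partition is what makes the rotation continuous.

\begin{proof}[Proof of the second statement in Theorem~\ref{thm:hypo}]
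Let \(\Pi\) be the partition from Proposition~\ref{prop:hypo}. For \(\theta\in[0,\frac\pi2]\) and \(y=1-x\) put
\[
R_\theta(x)=\pmat{1&-y\tan\frac\theta2\\0&1}\pmat{1&0\\y\sin\theta&1}\pmat{1&-y\tan\frac\theta2\\0&1}\in SL_2(\bR[x]).
\]
Then \(R_0=1\), \(R_\theta(1)=1\), and \(R_\theta(0)\) is the rotation by \(\theta\). In particular \(R_{\pi/2}\) is a switch. Write
\[
\cH=L^2(M_{11};E)\oplus L^2(M_{22};E)=L^2(U;E)^2\oplus\cH^\circ,
\]
and let \(u^\circ\) be the component of \(u\) in \(\cH^\circ\). Define \(\Gamma_\theta=(\Gamma_\theta^0,\Gamma_\theta^1)\colon\Dom\cD\to\cH\oplus\cH\) by
\[
\Gamma_\theta^0u=\bigl(R_\theta(\Pi)(u|_U),\,u^\circ\bigr),\qquad\Gamma_\theta^1u=\bigl(DR_\theta(\Pi)(u|_U),\,(\cD u)^\circ\bigr).
\]
This is a norm-continuous family of adjointable operators. Since \(R_\theta(\Pi)\) is invertible on two copies of the maximal domain on \(U\), the map \(\Gamma_\theta\) is bounded below and \(\Gamma_\theta^0\) is injective. The range of \(\Gamma^0_\theta\) is dense, as it contains \(G_U^2\oplus0\) and has dense projection to \(\cH^\circ\). So the range of \(\Gamma_\theta\) is the graph of a densely defined closed operator \(\cD_\theta\). The graph projections
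\[
p_\theta=\Gamma_\theta(\Gamma_\theta^*\Gamma_\theta)^{-1}\Gamma_\theta^*
\]
are norm-continuous in \(\theta\). We have \(\cD_0=\cD\). By Lemma~\ref{lem:switch}, a signed permutation of the summands of \(\cH^\circ\) carries \(\cD_{\pi/2}\) to \(\cD'\).

We next show that \(\cD_\theta\) is symmetric, that is,
\begin{equation}\label{eq:symmetric}
\braket{\Gamma^1_\theta u,\Gamma^0_\theta v}=\braket{\Gamma^0_\theta u,\Gamma^1_\theta v}.
\end{equation}
By \eqref{eq:ranges} we may take each of \(u,v\) in \(G_V=G_{V_1}\oplus G_{V_2}\) or in \(G_W=G_{W_1}\oplus G_{W_2}\). If \(u\in G_V\), then \(\Gamma_\theta u=(u',\cD u')\) with \(u'\in u+G_U^2\), because \(1-x\) divides \(R_\theta-1\). If \(u\in G_W\), then similarly \(\Gamma_\theta u=(Ou',O\cD u')\) with \(u'\in u+G_U^2\), where \(O=R_\theta(0)\oplus1\) is unitary. This proves \eqref{eq:symmetric} when \(u\) and \(v\) are of the same type. In the mixed case, the difference of the two sides is a linear combination of terms
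\[
\braket{Df,g}_{L^2(U)}-\braket{f,Dg}_{L^2(U)},\qquad f\in G_{V_i},\ g\in G_{W_j},
\]
or of their adjoints. Such a term vanishes for \(f\in C_c^\infty(V_i;E)\) and \(g\in C_c^\infty(W_j;E)\), since the supports meet in a compact subset of \(U\) and \(D=D^\dagger\) on \(U\). It vanishes in general by continuity.

Let \(J(u,f)=(f,-u)\). By symmetry, \(1-p_\theta-Jp_\theta J^*\) is a norm-continuous path of projections. It is zero at \(\theta=0\), and hence for all \(\theta\). Thus every \(\cD_\theta\) is self-adjoint and regular. It is \(B\)-Fredholm, because Proposition~\ref{prop:hypo} gives \(\Gamma^1_\theta\sim(R_\theta(\chi)\oplus1)\cD\) and \(R_\theta(\chi)\) is invertible.

The operators \((1+\cD_\theta^2)^{-1}\) and \(\cD_\theta(1+\cD_\theta^2)^{-1}\) are entries of \(p_\theta\). So \(\psi(\cD_\theta)\) is norm-continuous in \(\theta\) for \(\psi\in C_0(\bR)\), and strongly continuous for bounded continuous \(\psi\). The image of \(1-(1+\cD_\theta^2)^{-1}\) in \(\cL(\cH)/\cK(\cH)\) is a continuous path of invertible elements, so its spectrum stays away from zero uniformly in \(\theta\). Hence, if \(\varphi^2=1\) outside a small enough neighborhood of zero, then \(\varphi(\cD_\theta)^2-1\) is a norm-continuous path of compact operators. So \((\cH,\varphi(\cD_\theta))\) is a homotopy of Kasparov modules, and \([\cD]=[\cD']\).
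\end{proof}

\end{document}
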